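\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\B{{\mathrm B}}
\def\ANdim{\dim_{\operatorname{AN}}}
\def\asdim{\operatorname{asdim}}
\def\diam{\operatorname{diam}}
\def\OR{\operatorname{OR}}
\def\Br{\operatorname{Br}}

\begin{document}
\baselineskip=17pt

\title[Travelling salesman orders and dimension]{Travelling salesman orders and dimension in a large scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler and Mitrofanov proved that a metric space $X$ of finite Assouad-Nagata dimension has finite order breakpoint $\Br(X)$. This means that some order on $X$ beats the trivial bound in the universal travelling salesman problem. They conjectured the converse.
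We prove the converse for the asymptotic dimension of finitely generated groups and graphs of bounded degree, in the form $\asdim X\leq \Br(X)-1$.
Thus every order on a group of infinite asymptotic dimension has the worst possible ratio.
For the Assouad-Nagata dimension of these spaces, and of arbitrary finite metric spaces, we obtain the converse up to a factor which is an arbitrary iterate of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two theorems which connect dimension with linear orders.
Let $<$ be a linear order on a metric space $X$ with at least two points.
For a finite set $A\subset X$, let $l_<(A)$ be the length of the path which visits $A$ in increasing order, and let $l_{\rm opt}(A)$ be the length of a shortest path which visits $A$.
The \emph{order ratio function} is
$$\OR_{X,<}(k)=\sup\{l_<(A)/l_{\rm opt}(A): 2\leq |A|\leq k+1\}.$$
It is always at most $k$.
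The \emph{order breakpoint} $\Br(X)\in\{2,3,\ldots,\infty\}$ is the least $s$ such that $\OR_{X,<}(s)<s$ for some order.

\begin{theorem}[Ordering theorem \cite{EM1}]\label{known-1}
If $\ANdim X\leq n$, then $\Br(X)\leq 2n+2$, and $X$ has an order with $\OR_{X,<}(k)=O(\log k)$.
\end{theorem}

\begin{theorem}[Snake theorem \cite{Mit}]\label{known-2}
A compact metric space has finite covering dimension if and only if it has an order with finite snake number.
\end{theorem}

The snake number measures how many times an increasing sequence can alternate between arbitrarily small neighborhoods of two distinct points.

Visiting all finite sets in one fixed order is the universal travelling salesman problem, studied by L.~Platzman and J.~Bartholdi \cite{PB} for the square and by L.~Jia et al.\ \cite{JLNRS} for finite metric spaces.
A.~Erschler and I.~Mitrofanov introduced the order breakpoint \cite{EM2}, and conjectured in \cite{EM1} that finite Assouad-Nagata dimension is characterized by the existence of a good order:
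\begin{equation}\label{conj}
\Br(X)<\infty\quad\Longrightarrow\quad \ANdim X<\infty .
\end{equation}
They showed that $\Br(X)=\infty$ when $X$ contains particular configurations, such as expanders or large cubes of all dimensions.
Theorem \ref{known-2} is a topological form of (\ref{conj}), but it gives no control at a fixed scale.
To our knowledge, it was not known that a finitely generated group with finite order breakpoint has finite asymptotic dimension, or even property A.

Conjecture (\ref{conj}) resembles a dimension-raising problem studied by T.~Miyata and \v Z.~Virk \cite{MV}.
They encode a space by a \emph{precode structure}, a nested sequence of covers of bounded multiplicity.
This presents the space as the image of an ultrametric space under a map which is finite-to-one in a large scale, and such a map can raise the dimension only by a bounded amount.
The dyadic intervals of a finite ordered space are also nested, but nothing bounds their diameters or their multiplicity.
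In place of the finite-to-one condition we have a condition on pairs of balls, which we call (S)${}_s$.
We show that it suffices for a dimension-raising theorem.

For the asymptotic dimension we prove the following.

\begin{theorem}\label{main-1}
Let $X$ be a finitely generated group, a connected graph of bounded degree, or any metric space of at most exponential growth. Then
$$\asdim X\leq \Br(X)-1 .$$
If $s=\Br(X)<\infty$, then $X$ has an $(s-1)$-dimensional control function which is $O(r(\log r)^C)$ for some $C$.
\end{theorem}

\begin{theorem}\label{main-2}
Let $X$ be a connected graph of bounded degree.
Then $X$ has finite asymptotic dimension with a polynomially bounded control function if and only if, for some $s$, it has an order with property {\rm (S)}${}_s$ and a polynomially bounded gauge.
The same holds with ``bounded by $r^{1+o(1)}$'' in place of ``polynomially bounded''.
\end{theorem}

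The Assouad-Nagata dimension requires a linear control function. Here we prove the following, where $\lg^{(j)}$ is the $j$-th iterate of the logarithm.

\begin{theorem}\label{main-3}
Let $X$ be a metric space whose growth is bounded by a tower of exponentials of fixed height, and suppose $\Br(X)<\infty$.
Then for every $j\geq1$ there exists $m$ such that $X$ has an $m$-dimensional control function which is $O(r\lg^{(j)}r)$.
\end{theorem}

\begin{theorem}\label{main-4}
For all $s\geq2$, $\varepsilon>0$ and $j\geq 1$ there exist $m$ and $C$ with the following property.
Every ordered metric space $X$ with $n$ points and $\OR_{X,<}(s)\leq s-\varepsilon$ has the $m$-dimensional control function $Cr\lg^{(j)}n$.
\end{theorem}

We do not remove the factors $\lg^{(j)}r$ and $\lg^{(j)}n$, so (\ref{conj}) in its literal form is not proved here.
Theorem \ref{main-1} settles its asymptotic form for all finitely generated groups. Together with Theorem \ref{known-1} it gives
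$$\asdim X+1\leq \Br(X)\leq 2\ANdim X+2 .$$
For doubling spaces we obtain the left inequality with $\ANdim X$ as well.

The proofs cut the order at well-chosen points, by an induction in the spirit of Theorem \ref{known-2}.
The choice of the cuts is a version of the interior point problem, and the reduction of this problem to the depths of a binary tree is borrowed from differential privacy \cite{BNS,BNSV}; compare \cite{CV}.
We also use covers with spare families, as in \cite{Os,BDLM}, and the saturated unions of \cite{BD}.
There are two further ingredients. One is a choice of cuts which costs a single dimension (Lemma \ref{centered}). The other is a descent through scales which removes the dependence on the number of points (Proposition \ref{descent}).
The ``only if'' part of Theorem \ref{main-2} uses precode structures directly.

In what follows, $\NN$ contains $0$, and $\B(x,r)$ is the closed ball of radius $r$.
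For $t\geq1$ we put $\lg t=\lceil\log_2(t+1)\rceil$.
The $j$-th iterate of a function $\Phi$ is written $\Phi^{(j)}$.

\section{Asymptotic dimension, Assouad-Nagata dimension, and order breakpoint}

This section fixes the definitions and proves two facts on coverings which do not involve orders.

An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance at most $r$.
The \emph{$r$-components} of a set $U$ are the classes of points joined by $r$-chains in $U$.
A \emph{$(c,r,M)$-coloring} of $X$ is a partition into $c$ sets, possibly empty, whose $r$-components have diameter at most $M$.
A function $D$ is an \emph{$m$-dimensional control function} for $X$ if $X$ has an $(m+1,r,D(r))$-coloring for every $r>0$.
We have $\asdim X\leq m$ if such a function exists, and $\ANdim X\leq m$ if it can be taken of the form $D(r)=Cr$.
All $O$- and $o$-estimates for control functions refer to $r\to\infty$.

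The \emph{growth} of $X$ is $V(R)=\sup_x|\B(x,R)|$.
It is \emph{at most exponential} if $V(R)\leq 2^{bR}$ for some $b$ and all $R\geq1$.
It is bounded by a tower of fixed height if, for some $p$, we have $\lg^{(p)}V(R)\leq R$ for all large $R$.

A \emph{gauge} is a nondecreasing function $F:(0,\infty)\to(0,\infty)$ with $F(r)\geq2r$.
For an order on $X$, an integer $s\geq2$ and a gauge $F$, consider the following property.
\begin{enumerate}
\item[(S)${}_s$]
If points $x_0<x_1<\cdots<x_s$ lie alternately in $\B(x,r)$ and $\B(y,r)$, then $d(x,y)\leq F(r)$.
\end{enumerate}
The property passes to subspaces with the same gauge.
Such alternating sequences are the snakes of \cite{EM2}, where the following observation is made.

\begin{proposition}\label{snake}
If $\OR_{X,<}(s)\leq s-\varepsilon$ with $\varepsilon>0$, then the order has property {\rm (S)}${}_s$ with the gauge $F(r)=Kr$, where $K=2s(s+1)/\varepsilon$.
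\end{proposition}

\begin{proof}
Let $A=\{x_0,\ldots,x_s\}$ be as in (S)${}_s$, and put $\Delta=d(x,y)$.
Then $l_<(A)\geq s(\Delta-2r)$.
Visiting one ball first and then the other gives $l_{\rm opt}(A)\leq\Delta+2sr$.
Hence $s(\Delta-2r)\leq(s-\varepsilon)(\Delta+2sr)$, and so $\varepsilon\Delta\leq 2s(s+1)r$.
\end{proof}

The next lemma is a form of the saturated union argument of \cite{BD}.

\begin{lemma}\label{layers}
Let $U$ be a metric space and $\kappa:U\to\{0,\ldots,m-1\}$ a function.
Let $r>0$, $M_\mu\geq0$, $\rho_0\geq2r$, and $\rho_{\mu+1}\geq M_\mu+2\rho_\mu$ for $0\leq\mu<m$.
Suppose that for every $\mu$ and every $r$-component $C$ of $\{\kappa\leq\mu\}$, the $\rho_\mu$-components of $C\cap\{\kappa=\mu\}$ have diameter at most $M_\mu$.
Then the $r$-components of $U$ have diameter at most $\rho_m$.
\end{lemma}

\begin{proof}
We show by induction that the $r$-components of $\{\kappa<\mu\}$ have diameter at most $\rho_\mu-2r$.
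For $\mu=0$ this set is empty.
Let $C$ be an $r$-component of $\{\kappa\leq\mu\}$, and put $C'=C\cap\{\kappa=\mu\}$.
If $C'$ is empty, the inductive hypothesis applies to $C$.
Otherwise it shows that successive visits of an $r$-chain in $C$ to $C'$ are at distance at most $\rho_\mu$, and that every point of $C$ is within $\rho_\mu-r$ of $C'$.
Thus $C'$ is a single $\rho_\mu$-component, and $\diam C\leq M_\mu+2\rho_\mu-2r\leq\rho_{\mu+1}-2r$.
\end{proof}

In Section 4 we pass from finite subsets to the whole space by the following proposition.

\begin{proposition}\label{descent}
Let $X$ be a metric space with $V(R)<\infty$ for all $R$.
Suppose that every subset with at most $n$ points has a $(c,\rho,D_n(\rho))$-coloring for every $\rho>0$, where $D_n(\rho)\geq\rho$.
Put $E_n=(3D_n)^{(c+1)}$.
Suppose that there exist $P,r_0>1$ such that
$$D(r):=E_{V(r^{P^2})}(r)\leq r^P\qquad\text{for all } r\geq r_0 .$$
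Then $X$ has a $(c,r,D(r))$-coloring for every $r\geq r_0$.
\end{proposition}

\begin{proof}
Let $Y\subset X$ be finite and $r\geq r_0$.
We claim that if $Y$ has a $(c,r^P,r^{P^2})$-coloring $\kappa:Y\to\{0,\ldots,c-1\}$, then it has a $(c,r,D(r))$-coloring.

Put $n=V(r^{P^2})$, $\rho_0=3D_n(r)$ and $\rho_{\mu+1}=3D_n(\rho_\mu)$, so that $\rho_c=D(r)\leq r^P$.
Every $r^P$-component of $\{\kappa=\mu\}$ has at most $n$ points. Give it a $(c,\rho_\mu,D_n(\rho_\mu))$-coloring.
Together these form a new coloring of $Y$ with $c$ colors. Let $U$ be one of its classes.
Since $\rho_\mu\leq r^P$, the $\rho_\mu$-components of $U\cap\{\kappa=\mu\}$ have diameter at most $D_n(\rho_\mu)$.
The claim follows from Lemma \ref{layers}.

In particular, if $Y$ has a $(c,R,R^P)$-coloring for $R=r^P$, then it has one for $R=r$.
It has one for $R=r^{P^i}$ as soon as $R\geq\diam Y$.
Descending induction on $i$ now gives a $(c,r,D(r))$-coloring of $Y$.

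A coloring of $X$ fails to be a $(c,r,D(r))$-coloring only if it fails on a finite subset.
The assertion therefore follows from the compactness of $\{0,\ldots,c-1\}^X$.
\end{proof}

\section{Ladders and selectors}

In this section we solve the combinatorial problem of choosing the cuts. Property (S)${}_s$ is not used.

Let $G$ be a finite graph, identified with its vertex set. Write $x\sim y$ if $x$ and $y$ are equal or adjacent.
A subset of $G$ is \emph{connected} if it induces a connected subgraph.

\begin{definition}\rm
A \emph{ladder of length $k$} on $G$ is a sequence $f=(f_0,\ldots,f_k)$ of functions $G\to\NN$ such that
$$f_{i+1}(x)\leq f_i(y)\qquad\text{whenever } x\sim y \text{ and } 0\leq i<k .$$
A \emph{selector} of $f$ is a function $a:G\to\NN$ with $f_k\leq a\leq f_0$.
\end{definition}

Note that $f_0\geq f_1\geq\cdots\geq f_k$.
We look for selectors which take few values locally, with $k$ as small as possible.

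\begin{lemma}\label{diagonal}
A ladder of length $k$ with values in $\{0,\ldots,k\}$ has a selector $g$ such that $|g(x)-g(y)|\leq1$ whenever $x\sim y$.
\end{lemma}

\begin{proof}
Let $g(x)$ be the least $i$ with $f_i(x)\leq i$.
The index $i=f_0(x)$ has this property, so $g(x)\leq f_0(x)$.
Also $f_k(x)\leq f_{g(x)}(x)\leq g(x)$.
If $x\sim y$ and $g(x)<k$, then $f_{g(x)+1}(y)\leq f_{g(x)}(x)\leq g(x)$, whence $g(y)\leq g(x)+1$.
This inequality is trivial if $g(x)=k$.
\end{proof}

Fix an integer $h\geq1$.
A \emph{block of depth} $\ell\in\ZZ$ is an open interval $(q2^{h-\ell},(q+1)2^{h-\ell})\subset\RR$ with $q\in\ZZ$.
Its \emph{halves} are the two blocks of depth $\ell+1$ inside it.
Its three \emph{marked points} are its endpoints and its midpoint.

\begin{lemma}\label{dyadic}
Let $f$ be a ladder of length $2k+2$ with values in $\{0,\ldots,2^h-1\}$.
There exists a ladder $\lambda$ of length $k$ with values in $\{0,\ldots,h\}$ which has the following property.
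Given a selector $\ell$ of $\lambda$, one can assign to each $x\in G$ a block $v(x)$ of depth $\ell(x)$ and a marked point $\alpha(x)$ of $v(x)$ so that:
\begin{enumerate}
\item $\lfloor\alpha\rfloor$ is a selector of $f$;
\item if $C\subset G$ is connected and $\ell\geq\ell_0$ on $C$, then the blocks $v(x)$, $x\in C$, lie in a single block of depth $\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq i\leq k+1$ consider the open interval
$$I_i(x)=\bigl(f_{k+1+i}(x),\ f_{k+1-i}(x)+1\bigr)\subset(0,2^h).$$
It has length at least $1$, and $I_i(y)\subset I_{i+1}(x)$ whenever $x\sim y$.
For $0\leq i\leq k$, let $\lambda_i(x)$ be the largest depth of a block containing $I_{i+1}(x)$.
Then $\lambda$ is a ladder with values in $\{0,\ldots,h\}$.

Let $\ell$ be a selector of $\lambda$.
Since $\ell(x)\leq\lambda_0(x)$, there is a block $v(x)$ of depth $\ell(x)$ containing $I_1(x)$.
The interval $I_{k+1}(x)$ meets $v(x)$. It lies in neither half of $v(x)$, because $\lambda_k(x)\leq\ell(x)$.
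Hence it contains a marked point $\alpha(x)$ of $v(x)$.
As $I_{k+1}(x)=(f_{2k+2}(x),f_0(x)+1)$, this gives (1).
If $x\sim y$, then both $v(x)$ and $v(y)$ contain $I_0(x)$. This gives (2).
\end{proof}

Iterating this reduction shortens the ladder at the price of more colors.

\begin{lemma}\label{colors}
Let $j\geq0$ and $n\geq1$, and let $f$ be a ladder of length $2^j(\lg^{(j)}n+2)-2$ with values in $\{0,\ldots,n\}$.
Then there exist a selector $a$ of $f$ and a coloring of $G$ with $2\cdot3^j$ colors such that $a$ is constant on every connected monochromatic set.
\end{lemma}

\begin{proof}
For $j=0$, take the selector of Lemma \ref{diagonal} and color by its parity.
For $j\geq1$, apply Lemma \ref{dyadic} with $h=\lg n$.
The ladder $\lambda$ has length $2^{j-1}(\lg^{(j-1)}h+2)-2$, so by induction it has a selector $\ell$ and a coloring as in the statement.
Refine this coloring by recording which of the three marked points of $v(x)$ is $\alpha(x)$.
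On a connected monochromatic set $\ell$ is constant. By Lemma \ref{dyadic} (2) so is $v$, and hence so is $a=\lfloor\alpha\rfloor$.
\end{proof}

For $j\leq2$ we need more precise versions. They involve a function $\gamma:G\to\ZZ/N\ZZ$.
Call a set $C\subset G$ \emph{$\gamma$-small} if it is connected and $\gamma$ omits a value on $C$.

\begin{lemma}\label{monotone}
Let $N\geq2$, and let $f$ be a ladder of length $64Nh+2$ with values in $\{0,\ldots,2^h-1\}$.
Then there exist a selector $a$ of $f$ and functions $\gamma:G\to\ZZ/N\ZZ$ and $\kappa:G\to\{0,\ldots,16\}$ such that, for $x,y$ in a common $\gamma$-small set,
$$a(x)<a(y)\quad\Longrightarrow\quad\kappa(x)>\kappa(y).$$
\end{lemma}

\begin{proof}
Put $Q=32N$. The ladder $\lambda$ of Lemma \ref{dyadic} has length $Qh$, and the ladder $Q\lambda$ has values in $\{0,\ldots,Qh\}$.
Let $g$ be the selector of $Q\lambda$ given by Lemma \ref{diagonal}.
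Put $t=g/Q$, $\ell=\lfloor t\rfloor$, and $\gamma=g \bmod N$.
Then $\ell$ is a selector of $\lambda$. Let $v$ and $\alpha$ be given by Lemma \ref{dyadic}, and put $a=\lfloor\alpha\rfloor$.

The function $\kappa$ will record the position of $\alpha(x)$ in a window which shrinks continuously as $t$ grows.
For a block $w$, let $A_w:\RR\to\RR$ be the increasing affine map with $A_w(w)=(0,1)$, and let $w^+$ be the block of which $w$ is a half.
For $0\leq\theta\leq1$ put $Z_{w,\theta}=(1-\theta)A_{w^+}+\theta A_w$. Define
$$z(x)=Z_{v(x),\,t(x)-\ell(x)}(\alpha(x))\in[0,1],\qquad \kappa(x)=16-\lfloor16z(x)\rfloor .$$

Let $C$ be $\gamma$-small. Then $g(C)$ consists of fewer than $N$ consecutive integers, so $t$ varies by less than $1/32$ on $C$.
Choose $x_0\in C$ at which $t$ is least, and put $w=v(x_0)$ and $Z=Z_{w,\,t(x_0)-\ell(x_0)}$.
By Lemma \ref{dyadic} (2), for $x\in C$ the block $v(x)$ is either $w$ or a half of $w$.
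If $w'$ is a half of $w$, then $Z_{w,1}=A_w=Z_{w',0}$, and on the closure of $w$ we have $|A_w-A_{w^+}|\leq1$ and $|A_{w'}-A_w|\leq1$.
Therefore
$$|z(x)-Z(\alpha(x))|\leq t(x)-t(x_0)<1/32\qquad(x\in C).$$
Now let $x,y\in C$ and $a(x)<a(y)$, and let $|w|$ be the length of $w$.
The difference $\alpha(y)-\alpha(x)$ is a positive integer multiple of $|w|/4$, and the slope of $Z$ is at least $1/(2|w|)$.
Hence $z(y)-z(x)>1/8-2/32=1/16$, so $\kappa(x)>\kappa(y)$.
\end{proof}

\begin{lemma}\label{centered}
Let $N\geq2$ and $n\geq1$, and let $f$ be a ladder of length $128N\lg^{(2)}n+6$ with values in $\{0,\ldots,n\}$.
Then there exist a selector $a$ of $f$ and functions $\gamma:G\to\ZZ/N\ZZ$ and $\kappa:G\to\{0,\ldots,50\}$ with the following property.
In every $\gamma$-small set $C$, the function $a$ is constant on the set of points where $\kappa|_C$ is largest.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dyadic} with $h=\lg n$, and put $h'=\lg h$.
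The ladder $\lambda$ has length $64Nh'+2$ and values less than $2^{h'}$.
Lemma \ref{monotone} gives a selector $\ell$ of $\lambda$, together with functions $\gamma$ and $\kappa'$.
Let $v$ and $\alpha$ be associated with $\ell$ by Lemma \ref{dyadic}, and let $o(x)\in\{0,1,2\}$ record which marked point of $v(x)$ is $\alpha(x)$.
Put $a=\lfloor\alpha\rfloor$ and $\kappa=3\kappa'+o$.

Let $C$ be $\gamma$-small, and suppose that $\kappa|_C$ is largest at $x$.
Then so is $\kappa'|_C$, and hence $\ell(x)=\min_C\ell$ by Lemma \ref{monotone}.
By Lemma \ref{dyadic} (2), all such points $x$ have the same block $v(x)$.
They also have the same $o(x)$, and therefore the same $a(x)$.
\end{proof}

\section{Dimension-raising orders: property (S)${}_s$}

We now prove dimension-raising theorems for orders, first for finite spaces, and then for the asymptotic dimension and the Assouad-Nagata dimension.

\subsection{Dimension-raising theorems for finite spaces}

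In this subsection $X$ is an ordered metric space with at most $n$ points which has property (S)${}_s$ with a gauge $F$.
As an ordered set, we identify $X$ with an initial segment of $\NN$.
Call $Y\subset X$ \emph{$(m,R)$-spread} if there exist $a_0\leq a_1\leq\cdots\leq a_m$ in $X$ such that, for every $y\in Y$, the ball $\B(y,R)$ of $X$ meets each of the $m$ intervals $[a_{i-1},a_i]$.
This property is preserved when $R$ increases, and $X$ is $(1,R)$-spread for every $R>0$.

\begin{lemma}\label{spread}
\begin{enumerate}
\item An $(s,R)$-spread set has diameter at most $F(R)$.
\item Let $Y$ be $(m,R)$-spread, $r>0$ and $k\in\NN$. Make $Y$ a graph by joining points at distance at most $r$.
Then there is a ladder of length $k$ on $Y$, with values in $\{0,\ldots,n\}$, such that every fiber of every selector is $(m+1,R+kr)$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $x$ and $y$ belong to the set. If $\B(x,R)$ meets $\B(y,R)$, then $d(x,y)\leq2R\leq F(R)$.
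Otherwise choose $p_i\in\B(x,R)$ and $q_i\in\B(y,R)$ in $[a_{i-1},a_i]$ for $1\leq i\leq s$. By symmetry we may assume $p_1<q_1$.
The sequence $p_1,q_1,p_2,q_3,p_4,\ldots$ has $s+1$ terms, is nondecreasing, and alternates between two disjoint balls.
So it is increasing, and (S)${}_s$ applies.

(2): Put $f_i(y)=\min\bigl(\B(y,R+ir)\cap[a_0,a_1]\bigr)$. This is a ladder by the triangle inequality.
If a selector takes the value $b$ at $y$, then $\B(y,R+kr)$ contains $f_k(y)\in[a_0,b]$ and $f_0(y)\in[b,a_1]$.
So the points $a_0\leq b\leq a_1\leq\cdots\leq a_m$ serve for the fiber over $b$.
\end{proof}

\begin{theorem}\label{finite-1}
There exists $e$, depending only on $s$, such that $X$ has an $(s,r,\Phi_n^{(e)}(r))$-coloring for every $r>0$, where
$$\Phi_n(r)=136\,s\,(\lg^{(2)}n)\,F(r).$$
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_n$. Put $e_0=1$ and $e_t=51(e_{t-1}+1)+1$.
We prove the following by induction on $t=0,\ldots,s-1$.
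\begin{quote}
For every $r>0$, every $(s-t,r)$-spread set $Y$ has subsets $U_i$, $i\in\ZZ/s\ZZ$, whose $r$-components have diameter at most $\Phi^{(e_t)}(r)$, such that each point of $Y$ is missing from at most $t$ of them.
\end{quote}
For $t=s-1$ and $Y=X$ the sets $U_i$ cover $X$, which gives the theorem.

For $t=0$, take $U_i=Y$ and use Lemma \ref{spread} (1).
Let $t\geq1$, and put $D=\Phi^{(e_{t-1})}$ and $k=128s\lg^{(2)}n+6$.
Take the ladder of Lemma \ref{spread} (2) with $R=r$, and let $a$, $\gamma$, $\kappa$ be given by Lemma \ref{centered} with $N=s$.
Define
$$\rho_0=\Phi(r),\qquad\rho_{\mu+1}=\Phi(D(\rho_\mu)).$$
Then $\rho_0\geq(k+1)r$ and $\rho_{\mu+1}\geq D(\rho_\mu)+2\rho_\mu$.

Each fiber $a^{-1}(b)$ is $(s-t+1,\rho_\mu)$-spread for every $\mu$.
Let $U_i^{b,\mu}$ be the subsets of this fiber given by the inductive hypothesis at the scale $\rho_\mu$. Put
$$U_i=\{y\in Y:\ \gamma(y)\neq i\ \text{ and }\ y\in U_i^{a(y),\kappa(y)}\}.$$
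A point $y$ violates the first condition for one index $i$, and the second for at most $t-1$ indices.

Let $C$ be an $r$-component of $U_i\cap\{\kappa\leq\mu\}$.
It is $\gamma$-small, so by Lemma \ref{centered} the set $C\cap\{\kappa=\mu\}$ lies in a single fiber $a^{-1}(b)$.
Hence it lies in $U_i^{b,\mu}$, and its $\rho_\mu$-components have diameter at most $D(\rho_\mu)$.
By Lemma \ref{layers}, the $r$-components of $U_i$ have diameter at most $\rho_{51}=\Phi^{(e_t)}(r)$.
\end{proof}

\begin{theorem}\label{finite-2}
Let $j\geq0$, $c=(2\cdot3^j)^{s-1}$ and $A=s2^j(\lg^{(j)}n+2)$.
Then $X$ has a $(c,r,F(Ar))$-coloring for every $r>0$.
\end{theorem}

\begin{proof}
Put $k=2^j(\lg^{(j)}n+2)-2$.
We show by induction on $t$ that every $(s-t,R)$-spread set $Y$ has a $((2\cdot3^j)^t,r,F(R+tkr))$-coloring.
The case $t=0$ is Lemma \ref{spread} (1).
For $t\geq1$, apply Lemma \ref{colors} to the ladder of Lemma \ref{spread} (2).
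We get a coloring of $Y$ with $2\cdot3^j$ colors in which every $r$-component of a class is $(s-t+1,R+kr)$-spread.
Color each of these components by the inductive hypothesis, and take the product of the two colorings.
The theorem is the case $t=s-1$, $Y=X$, $R=r$.
\end{proof}

Theorem \ref{main-4} follows from Theorem \ref{finite-2} and Proposition \ref{snake}.

\subsection{Dimension-raising theorem for the asymptotic dimension}

\begin{theorem}\label{asymptotic}
Let $X$ be a metric space with $V(R)\leq2^{bR}$ for $R\geq1$.
Suppose that $X$ has an order with property {\rm (S)}${}_s$ and a polynomially bounded gauge $F$.
Then $X$ has a polynomially bounded $(s-1)$-dimensional control function $D$. Furthermore:
\begin{enumerate}
\item if $F(r)\leq r^{1+o(1)}$, then we can take $D(r)\leq r^{1+o(1)}$;
\item if $F(r)=Kr$, then we can take $D(r)=Cr(\lg r)^C$ for $r\geq1$, where $C$ depends only on $s$, $K$ and $b$.
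\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{finite-1}, the first hypothesis of Proposition \ref{descent} holds with $c=s$ and $D_n=\Phi_n^{(e)}$.
Since $\Phi_n$ is nondecreasing and $\Phi_n(\rho)\geq3\rho$, we have $E_n\leq\Phi_n^{(q)}$, where $q=(e+1)(s+1)$.

Choose $p\geq1$ with $F(\rho)\leq\rho^p$ for large $\rho$, and put $P=(p+1)^q$.
For $n=V(r^{P^2})$ and $r\geq1$ the growth bound gives $\lg^{(2)}n=O(\lg r)$. Thus
\begin{equation}\label{phi}
\Phi_n(\rho)\leq C_1(\lg r)F(\rho)\qquad(\rho>0),
\end{equation}
where $C_1$ depends only on $s$, $p$ and $b$.
If $r$ is large, then $\Phi_n(\rho)\leq\rho^{p+1}$ for all $\rho\geq r$, and so $E_n(r)\leq r^P$.
Proposition \ref{descent} now gives an $(s,r,\Phi_n^{(q)}(r))$-coloring of $X$ for all $r$ at least some $r_0$.
For $r<r_0$ we use the coloring at the scale $r_0$.

In case (1), given $\delta>0$, inequality (\ref{phi}) yields $\Phi_n(\rho)\leq\rho^{1+\delta}$ for large $r$ and $\rho\geq r$. Hence $\Phi_n^{(q)}(r)\leq r^{(1+\delta)^q}$.
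In case (2), take $p=2$. Then $\Phi_n^{(q)}(r)\leq(C_1K\lg r)^q\,r$, and $r_0$ depends only on $s$, $K$ and $b$.
\end{proof}

Theorem \ref{main-1} follows from Theorem \ref{asymptotic} (2) and Proposition \ref{snake}.

\begin{corollary}\label{worst}
Let $X$ be a finitely generated group or a connected graph of bounded degree.
If $\asdim X=\infty$, then $\OR_{X,<}(k)=k$ for every order on $X$ and every $k\geq1$.
\end{corollary}

\begin{example}\rm
For these spaces finite asymptotic dimension implies property A \cite{HR}.
So Corollary \ref{worst} applies to every finitely generated group without property A.
This includes the groups of D.~Osajda \cite{Osa} which embed coarsely in a Hilbert space, and hence contain no expanders.
It also applies to a ray with a sequence of finite connected cubic graphs attached at distinct vertices, whenever their girths tend to infinity, since such a space does not have property A \cite{W}.
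No assumption on the spectra or the sizes of these graphs is needed.
\end{example}

\begin{example}\rm
The usual order on $\ZZ$ has $\OR(k)=1$ for all $k$.
Thus $\Br(\ZZ)=2$, and equality holds in Theorem \ref{main-1}.
For $\ZZ^d$, Theorems \ref{main-1} and \ref{known-1} give $d+1\leq\Br(\ZZ^d)\leq2d+2$.
So the linear bound in Theorem \ref{main-1} is of the right order.
\end{example}

\subsection{Dimension-raising theorems for the Assouad-Nagata dimension}

The same descent, applied to Theorem \ref{finite-2}, brings the control function closer to a linear one.

\begin{proof}[Proof of Theorem \ref{main-3}]
By Proposition \ref{snake}, $X$ has an order with property (S)${}_s$ and a gauge $Kr$.
Choose $p$ with $\lg^{(p)}V(R)\leq R$ for large $R$, and put $i=j+p+1$.
By Theorem \ref{finite-2}, the first hypothesis of Proposition \ref{descent} holds with $c=(2\cdot3^i)^{s-1}$ and $D_n(\rho)=A_n\rho$, where $A_n=Ks2^i(\lg^{(i)}n+2)$.
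Take $P=2$. For $n=V(r^4)$ we have $A_n=O(\lg^{(j+1)}r)$, and therefore
$$E_n(r)=(3A_n)^{c+1}r=O(r\lg^{(j)}r).$$
This is at most $r^2$ for large $r$, so Proposition \ref{descent} gives the assertion with $m=c-1$.
\end{proof}

A metric space is \emph{doubling} if there is $L$ such that every ball is covered by $L$ balls of half the radius.
For such spaces no logarithm is lost.

\begin{corollary}
If $X$ is a doubling metric space, then $\ANdim X\leq\Br(X)-1$.
\end{corollary}

\begin{proof}
We may assume $s=\Br(X)<\infty$. Fix an order with property (S)${}_s$ and a gauge $Kr$.
Given $r>0$, let $Y$ be a maximal subset of $X$ whose points are more than $r$ apart.
The space $(Y,d/r)$ has property (S)${}_s$ with the same gauge. Its growth is at most $2^{bR}$, where $b$ depends only on $L$.
By Theorem \ref{asymptotic} (2) it has an $(s,3,M)$-coloring with $M$ independent of $r$.
Give each point of $X$ the color of a chosen point of $Y$ within distance $r$.
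This is an $(s,r,(M+2)r)$-coloring of $X$.
\end{proof}

\section{Precode structures and the characterization by orders}

In this last section we obtain an order from a control function, and deduce Theorem \ref{main-2}.
The nested partitions are built as the precode structures of \cite{MV}, except that we do not need them to absorb every bounded set.
For linear control functions the result is due to Erschler and Mitrofanov \cite{EM1}, whose argument we follow.

\begin{theorem}\label{precode}
Let $X$ be a metric space in which distinct points are at distance at least $1$.
Let $D$ be a nondecreasing $m$-dimensional control function for $X$, and put $H(r)=D(4r)+2r$.
Then $X$ has an order with property {\rm (S)}${}_{2m+2}$ and a gauge equal to $H(H(r))+2r$ for $r\geq1$.
\end{theorem}

\begin{proof}
Put $M_0=1$ and $M_{i+1}=H(M_i)$.
We construct partitions $\U_0,\U_1,\ldots$ of $X$ with the following properties:
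\begin{enumerate}
\item the elements of $\U_i$ have diameter at most $M_i$;
\item $\U_i$ refines $\U_{i+1}$;
\item every ball of radius $M_i$ meets at most $m+1$ elements of $\U_{i+1}$.
\end{enumerate}
Let $\U_0$ consist of the singletons.
Given $\U_i$, choose a point $p_U$ in each $U\in\U_i$, and choose an $(m+1,4M_i,D(4M_i))$-coloring of $X$.
Form $\U_{i+1}$ by merging those $U$ whose points $p_U$ lie in the same $4M_i$-component of a color class.
Properties (1) and (2) are clear.
If $U$ and $U'$ meet a ball of radius $M_i$, then $d(p_U,p_{U'})\leq4M_i$, so they are merged whenever these two points have the same color. This gives (3).

Let $\U_\infty$ be the partition in which two points lie together if they do so in some $\U_i$.
Choose a linear order on each of the sets $\U_0,\U_1,\ldots,\U_\infty$.
Compare two distinct points by comparing their elements in the last of these partitions which separates them.
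This is a linear order on $X$ in which every element of every $\U_i$ is convex.

For $r<1$ the balls of radius $r$ are single points, and (S)${}_{2m+2}$ is vacuous.
Let $r\geq1$, and let $i$ be least with $M_i\geq r$. Then $M_i\leq H(r)$, and so $M_{i+1}\leq H(H(r))$.
If $d(x,y)>H(H(r))+2r$, then no element of $\U_{i+1}$ meets both $\B(x,r)$ and $\B(y,r)$.
By convexity, an increasing sequence which alternates between these balls has at most one term in each element of $\U_{i+1}$.
By (3), it has at most $2m+2$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
A graph of bounded degree has at most exponential growth, so the ``if'' parts follow from Theorem \ref{asymptotic}.
For the ``only if'' parts, we may assume that the control function is nondecreasing, and apply Theorem \ref{precode}.
Both classes of bounds are preserved in passing from $D$ to $H(H(r))+2r$.
\end{proof}

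\end{document}
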